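\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title{A short proof of a growth rate inequality for self-maps of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a great sphere of codimension two in $S^m$ and $f$ a $C^1$ self-map of $S^m$ of nonzero degree with $f^{-1}(P)=P$. Put $d=\deg(f)/\deg(f_{|P})$. We give a short proof of the inequality $\#\Fix(f^n)+\#\Fix(f^n_{|P})\ge |d^n-1|$ of Barge and Hern\'andez-Corbato. The fixed points appear as preimages of roots of unity under one auxiliary self-map of the sphere. If $|d|>1$, the proof finds $|d^n-1|$ of them outside $P$.
\end{abstract}

\maketitle

\section{Introduction}

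A problem that goes back to Shub and Sullivan \cite{SS,Shub} asks whether the periodic points of a $C^1$ map grow at least at the exponential rate of its Lefschetz numbers. For a self-map $f$ of a sphere with $|\deg(f)|>1$, this \emph{growth rate inequality} reads
\begin{equation}\label{eq:rate}
\limsup_{n\to+\infty}\frac1n\log\#\Fix(f^n)\ge\log|\deg(f)|.
\end{equation}
Continuity is not enough: the map $\xi\mapsto 2\xi^2/|\xi|$ of the Riemann sphere has degree $2$, and its only periodic points are $0$ and $\infty$ \cite{SS}.

On $S^2$, inequality \eqref{eq:rate} was established for maps with an invariant foliation \cite{PS,HMS} or with suitable behavior at two poles \cite{IPRX,HIPRVX}, among other cases; see the survey \cite{Xavier}. A recent preprint of Myszkowski \cite{Mysz} obtains it for all $C^1$ self-maps of $S^2$ by means of link signatures. On $S^m$, there are estimates for latitudinal and longitudinal maps \cite{GMNlat,GMNlong} and the following theorem, which needs no foliation. Throughout, $m\ge2$, $S^m$ is the unit sphere of $\mathbb R^{m+1}$ and $P=S^m\cap\{x_0=x_1=0\}$.

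\begin{theorem}[Barge and Hern\'andez-Corbato \cite{BH}]\label{thm:main}
Consider a $C^1$ self-map $f$ of $S^m$ of nonzero degree with $f^{-1}(P)=P$. The quotient $d=\deg(f)/\deg(f_{|P})$ is a well-defined integer and, for every $n\ge1$,
\[
\#\Fix(f^n)+\#\Fix(f^n_{|P})\ge|d^n-1|.
\]
Consequently, if $|d|>1$,
\[
\liminf_{n\to+\infty}\frac1n\log\#\Fix(f^n)\ge\log|d|.
\]
\end{theorem}

We have spelled out two conditions that are tacit in the statement given in \cite{BH}. Smoothness is used in the proof there, and the example above shows that it is needed. The condition $|d|>1$ in the last assertion is taken from the abstract of \cite{BH}. For $|d|=1$ that assertion would only say that $\Fix(f^n)\neq\emptyset$ for large $n$, which fails for irrational rotations of $S^3$.

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. The same proof shows that, when $|d|>1$, the periodic points in $P$ need not be counted at all.

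\begin{theorem}\label{thm:sharp}
If $f$ is as in Theorem \ref{thm:main} and $|d|>1$, then $f^n$ has at least $|d^n-1|$ fixed points in $S^m-P$ for every $n\ge1$.
\end{theorem}

The argument of \cite{BH} shows that the derivative of $f$ normal to $P$ is singular when $|d|>1$, and controls the case of rank one with adapted norms and cones. It then passes to the universal cover of $S^m-P$, discards up to two lifts of $f$ for each fixed point in $P$, and studies the displacement field of every other lift on the boundary of a long cylinder. Two observations replace these steps. First, rank one does not occur: the normal derivative is zero. Second, dividing the angular displacement of $f$ by $d-1$ leads to a self-map of $S^m$ of nonzero degree, and its surjectivity gives all the fixed points at once.

Several ingredients are not new. The transversal degree and the formula in Lemma \ref{lem:degree} come from \cite[Section 3.1]{BH}, where duality is used; we reprove the formula with an explicit homotopy. Lemma \ref{lem:flat} is a parametrized form of the classical fact that an isolated zero of a planar $C^1$ map has local degree $0$ or $\pm1$ unless the derivative vanishes there. For $m=2$, the resulting attraction of the poles is how smoothness enters in \cite[Section 3]{HIPRVX}, where the fixed points are then found by Nielsen theory and a planar index computation, following \cite{IPRX}. Our roots of unity are labels for the Nielsen classes used in those papers and in \cite{BH}.

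Section \ref{sec:setting} reduces both theorems to a statement about a single map, Theorem \ref{thm:fixed}. Sections \ref{sec:degree} and \ref{sec:local} contain one lemma each, and Section \ref{sec:proof} completes the proof.

\section{Setting}\label{sec:setting}

We regard $S=S^m$ as the unit sphere of $\mathbb C\times\mathbb R^{m-1}$ and write its points as $x=(z,y)$, so that $P=\{z=0\}$. On $S-P$ put $u=z/|z|$. The coordinates $(u,y)$ identify $S-P$ with the product of $S^1$ and an open ball, so the circle $\{y=0\}$ generates $\pi_1(S-P)$.

Let $f=(g,h)\colon S\to S\subset\mathbb C\times\mathbb R^{m-1}$ be continuous with $f^{-1}(P)=P$. This means that $g$ vanishes exactly on $P$. The \emph{transversal degree} of $f$ is the winding number $d$ of $g$ along the circle $\{y=0\}$. The map $u^{-d}g/|g|\colon S-P\to S^1$ is trivial on fundamental groups, so there is a continuous function $\theta\colon S-P\to\mathbb R$, possibly unbounded, such that
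\begin{equation}\label{eq:polar}
g=|g|\,u^d e^{i\theta}\qquad\text{on } S-P.
\end{equation}
Lemma \ref{lem:degree} below says that $\deg(f)=d\cdot\deg(f_{|P})$. Hence, if $\deg(f)\ne0$, both factors are nonzero and $d$ is the quotient in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:fixed}
Let $f$ be as in Theorem \ref{thm:main}, and assume one of the following:
\begin{itemize}
\item[(a)] $|d|>1$;
\item[(b)] $f$ has no fixed point in $P$.
\end{itemize}
Then $f$ has at least $|d-1|$ fixed points in $S-P$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sharp}]
Degrees multiply under composition, so $f^n$ satisfies the hypotheses of Theorem \ref{thm:main} with $d^n$ in place of $d$. If $|d|>1$, case (a) applied to $f^n$ gives Theorem \ref{thm:sharp}, and with it both inequalities of Theorem \ref{thm:main}. Let $|d|=1$. If $f^n$ has no fixed point in $P$, apply case (b). If it has one, that point is counted twice in $\#\Fix(f^n)+\#\Fix(f^n_{|P})$, and $2\ge|d^n-1|$.
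\end{proof}

\section{Topological degree}\label{sec:degree}

We need only the basic properties of the degree of a self-map of a sphere \cite[Section 2.2]{Hatcher}: it is invariant under homotopy and under suspension, it is multiplicative under composition, and it vanishes if the map is not onto. On $S^0$ the identity, the transposition and the constant maps have degrees $1$, $-1$ and $0$, and the same properties hold by inspection.

\begin{lemma}\label{lem:degree}
If $f\colon S\to S$ is any continuous map with $f^{-1}(P)=P$ and transversal degree $d$, then $\deg(f)=d\cdot\deg(f_{|P})$.
\end{lemma}

\begin{proof}
Extend $f_{|P}$ radially by setting $h_0(y)=|y|\,h(0,y/|y|)$ and $h_0(0)=0$. For $t\in[0,1]$ let
\[
H_t=\Big(\big((1-t)|g|+t|z|\big)\,u^d e^{i(1-t)\theta},\ (1-t)h+t\,h_0(y)\Big),
\]
where the first coordinate is defined to be $0$ on $P$. This coordinate has modulus at most $|g|+|z|$, so $H$ is continuous on $[0,1]\times S$. It is nonzero off $P$, while $H_t=f$ on $P$. Thus $H_t$ never vanishes, and $H_t/|H_t|$ is a homotopy from $f$ to the map $(z,y)\mapsto(|z|u^d,h_0(y))$. The latter is the composition of
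\[
(z,y)\mapsto(|z|u^d,y)\qquad\text{and}\qquad(z,y)\mapsto(z,h_0(y)).
\]
These are iterated suspensions of $u\mapsto u^d$ and of $f_{|P}$, so their degrees are $d$ and $\deg(f_{|P})$.
\end{proof}

\section{Local analysis at $P$}\label{sec:local}

Smoothness is used only in the next lemma.

\begin{lemma}\label{lem:flat}
Let $f=(g,h)$ be $C^1$, with $f^{-1}(P)=P$ and $|d|>1$. Then $|g|/|z|$ extends to a continuous function on $S$ that vanishes on $P$.
\end{lemma}

\begin{proof}
For $|z|<1$ and a unit vector $p\in\mathbb R^{m-1}$, put $g_p(z)=g\big(z,\sqrt{1-|z|^2}\,p\big)$, so that $g_p(0)=0$. We claim that the real derivative $Dg_p(0)$ is zero.

Let $v$ be the real or the imaginary part of $g_p$, and let $0<r<1$. By \eqref{eq:polar}, the loop $t\mapsto g_p(re^{it})$ winds $d$ times around the origin, so it meets each coordinate axis at least $2|d|$ times. Hence the function
\[
v_r(t)=v(re^{it})/r,\qquad t\in\mathbb R/2\pi\mathbb Z,
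\]
has at least four zeros. As $r\to0$, it converges uniformly to $v_0(t)=Dv(0)[e^{it}]$. Since $v$ is $C^1$, its derivative $Dv(re^{it})[ie^{it}]$ converges uniformly to $v_0'(t)$. If $Dv(0)\ne0$, then $v_0$ is a sinusoid with exactly two zeros, both simple, so $v_r$ has exactly two zeros for small $r$. This contradiction proves the claim.

The mean value inequality now gives
\[
|g_p(z)|/|z|\le\max_{|z'|\le|z|}\|Dg_p(z')\|.
\]
Since $Dg_p(z')$ is continuous in $(z',p)$ and $p$ ranges over a compact set, the right-hand side tends to $0$ as $z\to0$, uniformly in $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:proof}

We may assume $d\ne1$. On $S-P$ define $\lambda=|g|/|z|>0$ and $w=u\,e^{i\theta/(d-1)}\in S^1$. Then \eqref{eq:polar} becomes
\begin{equation}\label{eq:root}
g=\lambda\,w^{d-1}z.
\end{equation}
In case (a) let $\mu$ be $\lambda$ extended by $0$ to $P$, which is continuous by Lemma \ref{lem:flat}. In case (b) let $\mu\equiv1$. Consider the continuous map
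\[
\Phi\colon S\to\mathbb C\times\mathbb R^{m-1},\qquad \Phi=\big(|z|\,w,\ h-\mu y\big),
\]
whose first coordinate is defined to be $0$ on $P$ and is nonzero elsewhere.

On $P$ we have $h-t\mu y\ne0$ for all $t\in[0,1]$. Indeed, there $|h|=|y|=1$, and either $\mu=0$, or $\mu=1$ and $h\ne y$. Therefore $F=\Phi/|\Phi|$ is a well-defined self-map of $S$ with $F^{-1}(P)=P$, and $F_{|P}$ is homotopic to $f_{|P}$. By the definition of $w$, the transversal degree of $F$ is $1$. Lemma \ref{lem:degree} gives
\[
\deg(F)=\deg(f_{|P})\ne0,
\]
so $F$ is onto.

For each of the $|d-1|$ complex numbers $\zeta$ with $\zeta^{d-1}=1$, choose a point $x=(z,y)$ with $F(x)=(\zeta,0)$. Then $z\ne0$, $w(x)=\zeta$ and $h(x)=\mu(x)y$. By \eqref{eq:root},
\[
f(x)=\big(\lambda(x)z,\ \mu(x)y\big).
\]
Both $x$ and $f(x)$ are unit vectors, and $\mu(x)$ equals $\lambda(x)$ or $1$. Either way $\lambda(x)=\mu(x)=1$, so $f(x)=x$. Since $w(x)=\zeta$, different roots give different fixed points in $S-P$. \qed

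\begin{remark}
The proof also locates the fixed points in the terms of \cite[Section 2]{BH}. With $u=e^{it}$, the lifts of $f$ to the universal cover of $S-P$ are the maps $(t,y)\mapsto(d\cdot t+\theta-2\pi j,\,h)$, $j\in\mathbb Z$. If $d\neq1$, a fixed point of $f$ at which $w=e^{2\pi ij/(d-1)}$ lifts to a fixed point of the $j$-th map. So, under the hypotheses of Theorem \ref{thm:fixed} and for $d\ne1$, every lift has a fixed point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} H. Barge and L. Hern\'andez-Corbato, \emph{On the growth rate inequality for self-maps of the sphere}, arXiv:2301.08543 (2023).

\bibitem{GMNlat} G. Graff, M. Misiurewicz and P. Nowak-Przygodzki, \emph{Periodic points of latitudinal maps of the $m$-dimensional sphere}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 6187--6199.

\bibitem{GMNlong} G. Graff, M. Misiurewicz and P. Nowak-Przygodzki, \emph{Shub's conjecture for smooth longitudinal maps of $S^m$}, J. Difference Equ. Appl. \textbf{24} (2018), 1044--1054.

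\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HMS} L. Hern\'andez-Corbato, A. Moreno-Becerra and J. J. S\'anchez-Gabites, \emph{Growth rate of periodic points on closed foliated surfaces}, arXiv:2611.35312 (2026).

\bibitem{HIPRVX} G. Honorato, J. Iglesias, A. Portela, A. Rovella, F. Valenzuela and J. Xavier, \emph{On the growth rate inequality for periodic points in the two sphere}, arXiv:1707.06144 (2017).

\bibitem{IPRX} J. Iglesias, A. Portela, A. Rovella and J. Xavier, \emph{Dynamics of annulus maps III: completeness}, arXiv:1603.00049 (2016).

\bibitem{Mysz} A. Myszkowski, \emph{A proof of Shub's growth rate conjecture on the two-sphere}, arXiv:2612.31629 (2026).

\bibitem{PS} C. Pugh and M. Shub, \emph{Periodic points on the 2-sphere}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1171--1182.

\bibitem{Shub} M. Shub, \emph{Alexander cocycles and dynamics}, Ast\'erisque \textbf{51} (1978), 395--413.

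\bibitem{SS} M. Shub and D. Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology \textbf{13} (1974), 189--191.

\bibitem{Xavier} J. Xavier, \emph{A survey on the growth rate inequality for sphere endomorphisms}, Commun. Math. \textbf{34} (2026), no.~2, Paper no.~11.

\end{thebibliography}

\end{document}
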